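\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage[top=3.5cm,bottom=3.5cm,right=3cm,left=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dif}{\,\mathrm{d}}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}
\allowdisplaybreaks

\title[Instability of radial excited states]{Instability of every radial excited state\\ of the Choquard--Pekar equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every radial sign-changing solution $u\in H^1(\R^3)$ of
\[
-\Delta u+u=(I_2\ast\abs u^2)u,
\]
where $I_2$ is the Newtonian potential, generates a linearly and orbitally unstable standing wave of the Schr\"odinger--Newton equation, whatever its number of zeros. The growing mode is a quadrupole with a real eigenvalue. The groundstate is thus the only stable spherically symmetric stationary state.
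\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the Choquard--Pekar equation
\begin{equation}\tag{$\mathcal P$}\label{P}
-\Delta u+u=(I_2\ast\abs u^2)u\quad\text{in }\R^3,
\end{equation}
where $I_2(x)=1/(4\pi\abs x)$. Each solution $u\in H^1(\R^3)$ gives a standing wave $e^{it}u$ of the Schr\"odinger--Newton, or gravitational Hartree, equation
\begin{equation}\label{H}
i\partial_t\Psi+\Delta\Psi+(I_2\ast\abs\Psi^2)\Psi=0,
\end{equation}
which is globally well posed in $H^1(\R^3;\C)$ \cite{GV}. One calls $u$ \emph{orbitally stable} if solutions of \eqref{H} starting close enough to $u$ in $H^1$ remain in any prescribed uniform neighbourhood of the orbit $\mathcal O_u=\{e^{i\theta}u(\cdot-a):\theta\in\R,\ a\in\R^3\}$. We ask which radial solutions are stable.

Problem \eqref{P} is the physical case of the family $-\Delta u+u=(I_\alpha\ast F(u))F'(u)$, for which V.~Moroz and J.~Van Schaftingen constructed groundstates under almost necessary conditions on $F$ \cite{MVS}; see also their survey \cite{Guide}. Its groundstate is well understood. It is radial and unique up to symmetries \cite{Lieb}, it is the only positive solution \cite{TM,MZ}, and it is orbitally stable \cite{CL}. Uniqueness has recently been extended to all admissible powers and Riesz potentials \cite{FLZ,XZZ,Ma}.

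There are also infinitely many radial \emph{excited states} \cite{Lions}, with any prescribed number $k\ge1$ of zeros \cite{TM,CSV}. They appear as stationary states in R.~Penrose's proposal for gravitational state reduction \cite{MPT} and as Newtonian boson stars, and in both settings their relevance depends on their stability. R.~Harrison, I.~Moroz and K.\,P.~Tod \cite{HMT} found numerically that the first excited states are unstable (see also \cite{GU}), and all of them have been expected to be unstable since then. We prove this.

Writing $\Psi=e^{it}(u+h)$ with $u$ real and $h=h_1+ih_2$, the linearization of \eqref{H} is $\partial_th=\mathcal Lh$, where
\[
\mathcal Lh=L_-h_2-iL_+h_1,\qquad L_-=-\Delta+1-I_2\ast u^2,\qquad L_+h_1=L_-h_1-2u\,I_2\ast(uh_1).
\]

\begin{theorem}[Linear instability]\label{thmLinear}
Let $u\in H^1(\R^3)$ be a real radial solution of \eqref{P} which changes sign. Then $\mathcal L$ has a real eigenvalue $\lambda>0$, with an eigenfunction in $H^2(\R^3;\C)$ which is the product of a radial function and a spherical harmonic of degree $2$.
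\end{theorem}

Every complex radial solution is a constant multiple of a real one, by uniqueness for the radial differential equation. We therefore obtain a complete answer to our question.

\begin{theorem}[The groundstate is the only stable radial state]\label{thmOrbital}
A nontrivial radial solution $u\in H^1(\R^3;\C)$ of \eqref{P} is orbitally stable if and only if it is a groundstate. If it is not a groundstate, then \eqref{H} has a solution $\Psi$ which does not meet $\mathcal O_u$ and such that $e^{-it}\Psi(t)\to u$ exponentially in $H^1$ as $t\to-\infty$.
\end{theorem}

Let us explain the difficulty. Equation \eqref{H} is mass-subcritical, so that scaling and virial arguments give no instability. The unstable eigenvalues computed in \cite{HMT} for radial perturbations are not real, and counting negative directions of $L_\pm$ does not distinguish such eigenvalues from stable ones. We use a different mode. A radial wave function is the quantum counterpart of a star cluster whose orbits are all radial, and such clusters tend to collapse into bars \cite{Antonov,PP}. This suggests looking for a real eigenvalue among quadrupole perturbations. We make no claim about instability under radial perturbations.

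In section~\ref{secCriterion} we reduce theorem~\ref{thmLinear} to finding one quadrupole potential whose linear response exceeds its own energy. This is a form of the criterion of C.~Jones \cite{Jones} and M.~Grillakis \cite{Grillakis}, proved by continuation in $\lambda$ as in \cite{Lin}. The response involves the inverse of $L_-$, which is indefinite, so that it cannot in general be bounded from below by test functions. Our main tool is a family of potentials, built from $u$ itself, for which the response is \emph{explicit}. It is related to the ladder operators used to order Schr\"odinger eigenvalues in \cite{BGM}.

The resulting inequality has to be proved without any small parameter. In section~\ref{secEstimates} we estimate the solution up to its first zero. In section~\ref{secOne} we treat $k=1$: here $L_-$ turns out to be positive on quadrupoles, and a test function suffices. In section~\ref{secTwo} we treat all $k\ge2$ at once by means of the explicit response. Section~\ref{secOrbital} contains the passage to nonlinear instability.

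No differential equation is solved numerically. Apart from arithmetic, the proof uses the values of a few explicit integrals of elementary functions, listed in \eqref{constants}, \eqref{constantsj} and \eqref{corners}.

\section{A criterion for instability}\label{secCriterion}

\subsection{The radial system}
From now on $u$ is a real radial sign-changing solution. Since $I_2\ast u^2$ is bounded and tends to zero, $u$ is smooth, decays exponentially with its derivatives, and has a finite number $k\ge1$ of zeros, all simple. The scaling $\Psi\mapsto R^2\Psi(R^2t,Rx)$ preserves \eqref{H} and our conclusions, and replaces the frequency $1$ in \eqref{P} by some $\omega>0$. In sections \ref{secCriterion}--\ref{secTwo} we use it to assume that
\[
u(0)>0\quad\text{and the first zero of $u$ is at $r=1$.}
\]
Put $\chi=ru$, $P=I_2\ast u^2-\omega$ and $M(r)=\int_0^r\chi^2$. Then $L_-=-\Delta-P$ and
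\begin{equation}\label{system}
\chi''=-P\chi,\qquad P'=-M/r^2,\qquad M'=\chi^2.
\end{equation}
In particular $P$ is decreasing, and
\begin{equation}\label{energy}
\mathcal E(r):=\chi'^2+P\chi^2=\int_r^\infty Mu^2>0.
\end{equation}
Integrals over intervals are taken with respect to $\dif r$.

\subsection{Real eigenvalues}
Fix a real normalized spherical harmonic $Y$ of degree $2$. On functions $\phi(r)Y/r$, the operator $L_-$ acts as the self-adjoint operator
\[
L=-\frac{\mathrm d^2}{\mathrm dr^2}+\frac6{r^2}-P\quad\text{in }L^2(0,\infty),
\]
whose essential spectrum is $[\omega,\infty)$. The Dirichlet integral of $W(r)Y$ is
\[
G(W)=\int_0^\infty r^2W'^2+6W^2.
\]

\begin{proposition}[Instability criterion]\label{propCriterion}
Assume that there are $W$ with $G(W)<\infty$ and $\phi$ in the domain of $L$ such that
\begin{equation}\label{criterion}
L\phi=\chi W\qquad\text{and}\qquad 2\int_0^\infty\chi W\phi>G(W).
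\end{equation}
Then the conclusion of theorem~\ref{thmLinear} holds.
\end{proposition}

\begin{proof}
Let $\mathcal H\subset\dot H^1(\R^3)$ consist of the products of $Y$ with radial functions. For $\lambda>0$ and $V\in\mathcal H$ set
\[
T_\lambda V=2I_2\ast\bigl(u\,L_-(L_-^2+\lambda^2)^{-1}(uV)\bigr).
\]
Since $u\in L^3$, multiplication by $u$ is compact from $\dot H^1$ to $L^2$. Hence $T_\lambda$ is compact and self-adjoint on $\mathcal H$, depends continuously on $\lambda$, and $\norm{T_\lambda}\le C/\lambda$. By the spectral theorem, as $\lambda\to0$,
\[
\bigl(T_\lambda(WY),WY\bigr)_{\mathcal H}=2\bigl(\phi,L^3(L^2+\lambda^2)^{-1}\phi\bigr)\to2(\phi,L\phi)>G(W).
\]
The top of the spectrum of $T_\lambda$ thus equals $1$ for some $\lambda>0$. Take $V\ne0$ with $T_\lambda V=V$, and put $g=(L_-^2+\lambda^2)^{-1}(uV)$, $h_1=L_-g$ and $h_2=\lambda g$. Then $2I_2\ast(uh_1)=V$, so that $h_1\neq0$, $L_-h_2=\lambda h_1$ and $L_+h_1=L_-^2g-uV=-\lambda h_2$.
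\end{proof}

\subsection{Potentials with an explicit response}

\begin{lemma}[Explicit solutions]\label{lemPair}
For $c,\gamma\in\R$, the functions
\[
\phi=\Bigl(c+\frac{3\gamma}r-\frac1{r^2}\Bigr)\chi+\Bigl(\frac1r-\gamma\Bigr)\chi',\qquad
X=6c+\frac{12\gamma}r-2P+\Bigl(\gamma-\frac1r\Bigr)M,\qquad W=\frac X{r^2}
\]
satisfy on $(0,\infty)$ the differential equation $L\phi=\chi W$, as well as
\begin{gather}
X'=\frac{3(M-4\gamma)}{r^2}+\Bigl(\gamma-\frac1r\Bigr)\chi^2,\label{Xprime}\\
2\chi\phi+(r^2W')'-6W=\Bigl(2c+\frac{8\gamma}r\Bigr)\chi^2-\frac{4X'}r-\frac{4X}{r^2}.\label{residual}
\end{gather}
\end{lemma}

\begin{proof}
For any functions $f$ and $g$, \eqref{system} gives
\[
L(f\chi+g\chi')=\Bigl(-f''+\frac{6f}{r^2}+2g'P+gP'\Bigr)\chi+\Bigl(\frac{6g}{r^2}-g''-2f'\Bigr)\chi'.
\]
For our choice of $f$ and $g$ the first bracket is $W$ and the second vanishes. Identity \eqref{Xprime} follows from \eqref{system}. Differentiating it, we get
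\[
X''=-\frac{2X'}r+\Bigl(\frac{2\gamma}r+\frac2{r^2}\Bigr)\chi^2+2\Bigl(\gamma-\frac1r\Bigr)\chi\chi'.
\]
Since $(r^2W')'-6W=X''-2X'/r-4X/r^2$, this yields \eqref{residual}.
\end{proof}

\section{Estimates on radial solutions}\label{secEstimates}

All our estimates are expressed through the values at the first zero,
\[
\mu=M(1),\qquad \xi=P(1),\qquad\delta=\pi^2-\xi,\qquad E=\mathcal E(1)=\chi'(1)^2.
\]
Note that $\xi>0$, for otherwise $\abs\chi$ would be convex and increasing on $(1,\infty)$.

\subsection{The first nodal interval}
We compare $\chi$ with $s(r)=\sqrt2\sin\pi r$. Let
\[
M_0(r)=\int_0^{\min(r,1)}s^2,\qquad V_0(r)=\int_r^1\frac{M_0(\rho)}{\rho^2}\dif\rho,
\]
so that $M_0=r-\sin(2\pi r)/(2\pi)$ on $[0,1]$. We shall use the values
\begin{equation}\label{constants}
d_0:=\int_0^1\frac{M_0^2}{r^2}=0.7860\ldots,\qquad
\frac1\pi\int_0^1\frac{s^2}r=0.7759\ldots,\qquad
\int_0^1\frac{M_0(1.24\,r)^2s^2}{r^4}<6.8.
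\end{equation}

\begin{lemma}[Data at the first zero]\label{lemFirst}
One has $M\ge\mu M_0$, and
\begin{equation}\label{firstAll}
\delta\ge0.786\,\mu,\qquad 2\pi^2-\tfrac12(\mu+\delta)\le E/\mu\le2\pi^2.
\end{equation}
If $\mu\le4.25$, then moreover
\begin{equation}\label{firstSmall}
P(0)\le(1.24\,\pi)^2,\qquad\delta\le0.92\,\mu,\qquad E/\mu\le2\pi^2-\tfrac12\delta-0.425\,\mu.
\end{equation}
\end{lemma}

\begin{proof}
The function $\chi's-\chi s'$ vanishes at $0$ and $1$ and has derivative $(\pi^2-P)\chi s$. As $P$ decreases, it follows that $P(0)>\pi^2$ and that $\chi/s$ decreases on $(0,1)$. Hence $M\ge\mu M_0$ and $E\le2\pi^2\mu$. The function $V=P-\xi$ thus satisfies $V\ge\mu V_0$ on $(0,1)$. Since $\xi$ is the first Dirichlet eigenvalue of $-\mathrm d^2/\mathrm dr^2-V$ on $(0,1)$,
\[
\delta\ge\bar V:=\int_0^1Vs^2=\int_0^1\frac{MM_0}{r^2}\ge d_0\mu.
\]
Define $\varepsilon\ge0$ by $\int_0^1\chi'^2=\mu(\pi^2+\varepsilon)$. From $\int_0^1\chi'^2=\int_0^1P\chi^2$ we get
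\begin{equation}\label{Dvalue}
\int_0^1\frac{M^2}{r^2}=\int_0^1V\chi^2=\mu(\delta+\varepsilon).
\end{equation}
Integrating $(r\mathcal E-\chi\chi')'=(2P-M/r)\chi^2$ over $(0,1)$ then gives
\begin{equation}\label{Evalue}
E/\mu=2\pi^2-\tfrac12(\mu+\delta)+\tfrac32\varepsilon.
\end{equation}
This proves \eqref{firstAll}.

Let now $\mu\le4.25$ and $\nu=\sqrt{P(0)}>\pi$. By Sturm comparison $\chi/\sin\nu r$ increases on $(0,\pi/\nu)$, so that $M(r)\le\mu M_0(\nu r/\pi)$ on $(0,1)$. Therefore
\[
\nu^2=\xi-\mu+\int_0^1\frac{\chi^2}r\le\pi^2+\mu(0.776\,\nu-1.786),
\]
which implies $\nu\le3.885<1.24\,\pi$. The Poincar\'e inequality for the weight $s^2$, whose constant is the inverse of the Dirichlet gap $3\pi^2$, gives with \eqref{constants}
\[
\sigma^2:=\int_0^1(V-\bar V)^2s^2\le\frac1{3\pi^2}\int_0^1\frac{M^2s^2}{r^4}\le\frac{6.8\,\mu^2}{3\pi^2}.
\]
Write $\chi/\sqrt\mu=\beta s+\zeta$ with $0<\beta\le1$ and $\zeta\perp s$ in $L^2(0,1)$, and let $g=4\pi^2-\nu^2\ge24.3$. Testing the equation against $\zeta$ gives $4\pi^2\norm\zeta^2\le\norm{\zeta'}^2\le\beta\sigma\norm\zeta+\nu^2\norm\zeta^2$. Hence $\norm\zeta\le\beta\sigma/g$ and
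\[
\varepsilon=\norm{\zeta'}^2-\pi^2\norm\zeta^2\le3\pi^2\sigma^2/g^2\le0.05\,\mu.
\]
Testing against $s$ gives $\delta=\bar V+\beta^{-1}\int_0^1Vs\zeta\le\bar V+\sigma^2/g\le\bar V+0.041\,\mu$. Finally $2\bar V\le\delta+\varepsilon+d_0\mu$ by \eqref{Dvalue}. Thus $\delta\le(d_0+0.132)\mu\le0.92\,\mu$, and the bound on $E$ follows from \eqref{Evalue}.
\end{proof}

Let $\psi$ be a nontrivial solution of the differential equation $L\psi=0$ which is $O(r^3)$ at the origin, and put
\[
w=\chi\psi'-\chi'\psi,\qquad\text{so that}\qquad w(0)=0,\quad w'=6\chi\psi/r^2.
\]
Considering $w$ at a first zero of $\psi$ shows that $\psi$ does not vanish in $(0,1]$. We normalize it by $\psi(1)=1$. As $P>0$ on $(0,1)$, both $u$ and $\psi/r^3$ decrease there.

\begin{lemma}[The regular solution]\label{lemPsi}
If $\mu\le4.25$, then
\[
0.09\,\mu\le\psi'(1)-\Bigl(\frac{\pi^2}3-2\Bigr)\le0.215\,\delta-0.04\,\mu.
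\]
\end{lemma}

\begin{proof}
Let $J(z)=(3z^{-2}-1)\sin z-3z^{-1}\cos z$ and $j(r)=\frac\pi3J(\pi r)$. Then $-j''+6j/r^2=\pi^2j$, $j(1)=1$, $j'(1)=\pi^2/3-2$, and
\begin{equation}\label{constantsj}
\int_0^1j^2=\frac{\pi^2}{18}-\frac13,\quad
\int_0^1r^3j=\frac5{\pi^2}-\frac13,\quad
\int_0^1r^2j=\frac{16}{3\pi^2}-\frac13,\quad
\int_0^1V_0j^2>0.04.
\end{equation}
The number $\psi'(1)$ is the minimum of $\int_0^1\varphi'^2+(6r^{-2}-P)\varphi^2$ under the constraint $\varphi(1)=1$. Taking $\varphi=j$ gives $\psi'(1)-j'(1)\le\int_0^1(\delta-\mu V_0)j^2$, which is the upper bound.

For the lower bound, note that $\pi^2-P\ge\delta-\mu(1/r-1)\ge\mu(1.786-1/r)$ on $(0,1)$. Both $\psi$ and $j$ are at least $r^3$, and by Sturm comparison at most $J(1.24\pi r)/J(1.24\pi)\le4r^3$. Hence
\begin{align*}
\psi'(1)-j'(1)=\int_0^1(\pi^2-P)\psi j
&\ge\mu\int_0^1\Bigl(1.786-\frac1r\Bigr)r^3j-12\mu\int_0^1\Bigl(\frac1r-1.786\Bigr)_+r^6\\
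&\ge(0.102-0.009)\mu.\qedhere
\end{align*}
\end{proof}

\subsection{Beyond the first zero}
For $r\ge1$ we set
\[
\tau=1-\frac1r,\qquad n=M-\mu,\qquad U_1(r)=\int_1^r\frac{n(\rho)}{\rho^2}\dif\rho,\qquad U=\xi-P=\mu\tau+U_1.
\]
We have $\abs{\chi'}\le\sqrt E$ on $[1,\infty)$. Indeed, this follows from \eqref{energy} where $P\ge0$, and $\abs\chi$ is convex and decreasing where $P<0$. Consequently, using $(r-1)/r^2\le1/4$ for the last bound,
\begin{equation}\label{cubic}
\chi^2\le E(r-1)^2,\qquad u^2\le E\tau^2,\qquad U_1\le E(r-1)^3/36.
\end{equation}
The next estimates hold however many times $\chi$ oscillates.

\begin{lemma}[Mass is controlled by the drop of the potential]\label{lemDrop}
For every $r\ge1$,
\begin{equation}\label{drop}
\xi\int_1^rMu^2\le EU(r)\qquad\text{and}\qquad(\xi-\mu\tau)\frac{n^2}{r^2}\le2EU_1(r).
\end{equation}
\end{lemma}

\begin{proof}
Fix $r$, and let $(N,\tilde U,Q)$ be either $(M,U,\xi)$ or $(n,U_1,\xi-\mu\tau(r))$. Since $\int_1^rnu^2\ge n(r)^2/(2r^2)$, it suffices to prove that $Q\int_1^rNu^2\le E\tilde U(r)$. This follows from \eqref{energy} if $\tilde U(r)\ge Q$. Otherwise let $\tilde{\mathcal E}(\rho)=E-\int_1^\rho Nu^2$. On $[1,r]$ we have $\tilde{\mathcal E}\ge\mathcal E\ge P\chi^2\ge(Q-\tilde U)\chi^2$ and $\tilde{\mathcal E}'=-\chi^2\tilde U'$. Thus $\tilde{\mathcal E}/(Q-\tilde U)$ is nondecreasing, and $\tilde{\mathcal E}(r)\ge E(1-\tilde U(r)/Q)$.
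\end{proof}

\section{Solutions with one zero}\label{secOne}

\begin{proposition}[The criterion for one zero]\label{propOne}
If $k=1$, then \eqref{criterion} can be satisfied.
\end{proposition}

\begin{proof}
We first bound the data, then show that $L$ is positive, and finally use the outer part of $\chi$ as a test function. Note that $\chi<0$ on $(1,\infty)$.

\begin{claim}\label{claimData}
One has $\xi\ge3$, $3\le\mu\le8.75$ and $E\ge9\mu+21.5$.
\end{claim}

\begin{proofclaim}
The number $\xi$ is the first Dirichlet eigenvalue of $-\mathrm d^2/\mathrm dr^2+U$ on $(1,\infty)$. With $4\tau$ in place of $U$ this eigenvalue is $3$, the eigenfunction being $r(r-1)e^{-r}$. Hence $\xi\ge3$ if $\mu\ge4$. If $\mu\le4.25$, then $\xi\ge5.9$ by \eqref{firstSmall}. Now \eqref{firstAll} gives $\mu\le8.75$.

If $\mu\le3$, we test with $\sin(2\pi(r-1)/3)$ on $[1,5/2]$. By the concavity of $\tau$, \eqref{cubic} and $E\le6\pi^2$,
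\[
\xi\le\frac{4\pi^2}9+\frac97+\frac{\pi^2}6\cdot\frac{27}8\Bigl(\frac14-\frac3{4\pi^2}\Bigr)<6.7,
\]
whereas $\xi\ge7.1$ by \eqref{firstSmall}. So $\mu\ge3$. Finally, by lemma~\ref{lemFirst}, $E\ge\mu(2\pi^2-0.96\mu)$ for $\mu\le4.25$, and $E\ge\mu(16.3-\mu/2)$ in all cases. These concave functions exceed $9\mu+21.5$ at the endpoints of $[3,4.25]$ and $[4.25,8.75]$ respectively.
\end{proofclaim}

\begin{claim}\label{claimPositive}
The operator $L$ is positive and invertible.
\end{claim}

\begin{proofclaim}
Let $\phi$ and $X$ be as in lemma~\ref{lemPair}, with $\gamma=0$ and $6c=2\xi+\frac74\mu$. By the proof of claim~\ref{claimData}, $c\ge2.1$. Put $v=M/r$.

First, $X>0$ on $[1,\infty)$. Indeed, there $X=2U+\frac74\mu-v$, so that $X(1)=\frac34\mu$. As $v+U$ is nondecreasing, $v\ge\mu-U$. At a zero $r>1$ of $X$ we would therefore have
\[
\int_1^rMu^2=\frac{v^2-\mu^2}2+\int_1^rvU'\ge\frac{33}{32}\mu^2+\frac92\mu U+\frac32U^2\ge6.9\,\mu U.
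\]
This contradicts \eqref{drop}, because $E/\xi\le2\pi^2\mu/3<6.6\,\mu$.

Second, $\phi\le0$ on $(1,\infty)$. Indeed, $\phi=\chi(q_+-q)/r$, where $q=-\chi'/\chi$ and $q_+=cr-1/r>0$. Since $c\ge1+7\mu/24$, we have
\[
v^2\le2E+\mu^2\le4\pi^2\mu+\mu^2\le(6.1\,c)^2\quad\text{on }[1,\infty),
\]
and thus $P\ge3-6.1\,c(r-1)$. It follows that
\[
P+q_+^2-q_+'=P+c^2r^2-3c\ge3+3.1\,c-3.05^2>0.
\]
As $q'=P+q^2$, we get $(q-q_+)'\ge(q-q_+)^2$ wherever $q>q_+$. If this happened at some point, $q$ would blow up and $\chi$ would have a second zero.

Third, $\int_0^1X\chi\psi/r^2<0$. Indeed, on $(0,1)$ the monotonicity of $u$ and $\psi/r^3$ shows that $X'=(3M-r\chi^2)/r^2\ge0$ and that $w'/r^2$ decreases, whence $w\ge w(1)r^3$. Since $M\ge\mu M_0$,
\[
\int_0^1r^3X'=\frac32\mu-\frac52\int_0^1r^2\chi^2\ge\Bigl(\frac23+\frac5{4\pi^2}\Bigr)\mu>X(1).
\]
Hence $6\int_0^1X\chi\psi/r^2=X(1)w(1)-\int_0^1X'w<0$.

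Now $(\phi\psi'-\phi'\psi)'=X\chi\psi/r^2$, and this Wronskian vanishes at the origin. For $r\ge1$ it therefore stays below a negative constant as long as $\psi\ge0$. At a first zero of $\psi$ it would equal $\phi\psi'\ge0$. So $\psi>0$ on $(0,\infty)$, and $L\ge0$. If $0$ were an eigenvalue of $L$, then $\psi$ would decay exponentially and the Wronskian would tend to $0$.
\end{proofclaim}

Let $W_0$ be the quadrupole potential generated by the outer part of $u^2$:
\[
W_0(r)=\frac15\int_1^\infty\frac{\min(r,\rho)^2}{\max(r,\rho)^3}\chi(\rho)^2\dif\rho,\qquad D:=G(W_0)=\int_1^\infty W_0\chi^2.
\]
Let also $A(r)=\int_{\max(r,1)}^\infty u^2$ and $A_0=A(0)$.

\begin{claim}\label{claimExchange}
One has $D>3A_0$.
\end{claim}

\begin{proofclaim}
By \eqref{energy} and Fubini's theorem,
\[
B:=E-\mu A_0=\int_1^\infty nu^2=\int_0^\infty rA^2.
\]
The function $y(r)=\int_1^\infty(1-r/\rho)_+u(\rho)^2\dif\rho$ satisfies $A=y-ry'$ and $D=\int_0^\infty r^4y'^2$. For $R>0$ and $q=\frac35\min(r^3/R,Rr)$, an integration by parts gives
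\[
D-\int_0^\infty qA^2=\int_0^\infty(r^4-r^2q)y'^2-(2q+rq')y^2.
\]
This form is nonnegative, because $r^4-r^2q>0$ and its Euler--Lagrange equation has a positive $C^1$ solution, equal to $4-3r/R$ for $r\le R$ and to $(R/r)^3$ for $r\ge R$. Since $A\le A_0$, we deduce that $D\ge\frac35RB-\frac3{20}R^3A_0^2$.

Assume that $D\le3A_0$. Taking $R=5/4$, we find that $B\le4A_0+\frac{25}{64}A_0^2$, that is,
\begin{equation}\label{contra}
E\le(4+\mu)A_0+\tfrac{25}{64}A_0^2.
\end{equation}
On the other hand, by \eqref{cubic}, $A\ge A_0-E(r-1/r-2\log r)$ for $r\ge1$. The mean of $A$ on $[0,5/3]$ for the measure $r\dif r$ is thus at least $A_0-0.0095E$. By the Cauchy--Schwarz inequality,
\[
A_0-0.0095E\le\sqrt{\tfrac{18}{25}B}\le\sqrt{2.88A_0+\tfrac9{32}A_0^2}\le1.65+0.6A_0,
\]
so that $A_0\le\frac{33}8+\frac{19}{800}E$. Insert this into the right-hand side of \eqref{contra}. The resulting expression has slope less than $1$ in $E$ for $E\le2\pi^2\mu$, so the inequality must still hold when $E=9\mu+21.5$. The right-hand side is then convex in $\mu$. It is less than $47.9$ for $(\mu,E)=(3,48.5)$ and less than $99.5$ for $(\mu,E)=(8.75,100.25)$. This is a contradiction.
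\end{proofclaim}

\noindent\textbf{Conclusion.}
Take $W=2W_0$ and $\phi=L^{-1}(\chi W)$. The quadratic form of $L$ equals $6A_0$ at $\chi\mathbf 1_{(1,\infty)}$. Since $L$ is positive,
\[
\int_0^\infty\chi W\phi\ge2\int_1^\infty W\chi^2-6A_0=4D-6A_0>2D=\tfrac12G(W).\qedhere
\]
\end{proof}

\section{Solutions with at least two zeros}\label{secTwo}

In this section $k\ge2$, and $r_2$ denotes the second zero of $u$. By Sturm comparison, $r_2\ge1+\pi/\sqrt\xi>2$.

\subsection{A priori bounds}

\begin{lemma}[A second zero bounds the data]\label{lemApriori}
One has $\mu\le4.25$ and $\xi\ge6.25$.
\end{lemma}

\begin{proof}
Let $c_0=53/256$. We first show that every nonnegative measure $\mathfrak m$ on $[1,\infty)$ of mass $b\le53/4$, which is dominated by the sum of $\chi^2\dif r$ and a mass $\mu$ at $r=1$, satisfies
\begin{equation}\label{coulomb}
\xi>\int\Bigl(\frac1\rho-c_0\Bigr)\dif\mathfrak m(\rho).
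\end{equation}
Otherwise $P(r)\le\xi-\int(1/\rho-1/r)\dif\mathfrak m\le b(1/r-c_0)$ for $r\ge1$. The form $\int_1^\infty\varphi'^2-\frac{53}4(1/r-c_0)\varphi^2$ is then nonpositive at the restrictions of $\chi$ to $(1,r_2)$ and to $(r_2,\infty)$. But its Euler--Lagrange equation is solved by the hydrogen eigenfunction
\[
ze^{-z/2}(24-36z+12z^2-z^3),\qquad z=53r/16,
\]
which is positive at $r=1$ and has a single zero in $(1,\infty)$. On one of the two intervals it vanishes neither in the interior nor at the left endpoint, and the form is positive there. This proves \eqref{coulomb}.

Assume now that $\xi\le\xi_*$, $\mu\ge\mu_*$ and $E\ge E_*$, where $6.25\le\xi_*\le1.6\,\mu_*$. The function
\[
\chi_*=\sqrt{E_*/\xi_*}\;r^{1/8}\sin(\sqrt{\xi_*}\,\sigma),\qquad\sigma=\tfrac43(r^{3/4}-1),
\]
solves $-\chi_*''=(\xi_*r^{-1/2}+\frac7{64}r^{-2})\chi_*$, and its first zero $r_*>1$ is less than $5/2$. On $[1,r_*]$ we have $P\le\xi_*-\mu_*\tau\le\xi_*r^{-1/2}$, and therefore $\abs\chi\ge\chi_*$. Put
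\[
n_*=\frac{\pi E_*}{2\xi_*^{3/2}},\qquad\varrho=\Bigl(1+\frac{3\pi}{8\sqrt{\xi_*}}\Bigr)^{2/3}\le1.294.
\]
Jensen's inequality in the variable $\sigma$ gives $\int_1^{r_*}\chi_*^2\le n_*\varrho$ and $\int_1^{r_*}\chi_*^2/r\ge n_*/\varrho$. If $\mu_*+1.3\,n_*\le53/4$, then \eqref{coulomb} yields
\begin{equation}\label{airy}
\xi_*>0.792\,\mu_*+0.504\,n_*.
\end{equation}

If the lemma fails, lemma~\ref{lemFirst} allows one of the following choices. In the second line we also use $\xi>0.79\,\mu$, which is \eqref{coulomb} for the point mass alone and applies because $\mu<\pi^2/0.786<53/4$.
\[
\begin{array}{l|ccc|c}
\text{case}&\xi_*&\mu_*&E_*&0.792\,\mu_*+0.504\,n_*\\\hline
\mu\le4.25,\ \xi<6.25&6.25&3.93&62.7&>6.28\\
\mu>4.25,\ \xi<6.25&6.25&4.25&61&>6.45\\
\mu>4.25,\ \xi\ge6.25&6.53&4.25&67&>6.54
\end{array}
\]
In each case $n_*<6.4$, and \eqref{airy} is violated.
\end{proof}

The estimates \eqref{firstSmall} are thus available, and $\delta\le3.62$. Lemma~\ref{lemFirst} now gives
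\begin{equation}\label{Ebounds}
15.8\le\frac E\mu\le\min\bigl(10.255+0.961\,\xi,\ 2\xi+0.96\,\mu\bigr),\qquad E\le69.2,\qquad2\xi+0.96\,\mu\ge16.25.
\end{equation}

\begin{lemma}[Density near the first zero]\label{lemEnvelope}
For $1\le r\le12/5$,
\[
\chi^2\le\mu S,\quad\text{where}\quad S(r)=\min\bigl(20(r-1)^2,\ 5.3(r-1),\ 3.42\bigr),
\]
and $n/r-2U_1\le1.4\,\mu\tau$.
\end{lemma}

\begin{proof}
The bound by $20\mu(r-1)^2$ follows from \eqref{cubic}. Let $x=r-1$, $\beta=0.14\,\xi$ and $\chi_+=\sqrt E\,xe^{-\beta x^2}$. Then $-\chi_+''=(6\beta-4\beta^2x^2)\chi_+$, and $\chi_+$ is maximal at $x_\beta=(2\beta)^{-1/2}<0.76$. By \eqref{cubic}, \eqref{Ebounds}, lemma~\ref{lemApriori} and $\tau\le(1+4x)/9$,
\[
\xi^{-1}(P-6\beta+4\beta^2x^2)\ge0.084-0.303\,x+0.49\,x^2-0.308\,x^3.
\]
This cubic is decreasing and is positive at $0.76$. Hence $\abs\chi/\chi_+$ decreases from $1$ on $(0,x_\beta]$. By \eqref{energy}, $\log\abs\chi$ is concave on $(1,r_2)$, so that $\abs\chi$ decreases on $[1+x_\beta,r_2]$. On $[1,r_2]$ we obtain, using \eqref{Ebounds} and $6.25\le\xi\le\pi^2$,
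\[
\chi^2\le\frac E{2e\beta}\le3.42\,\mu,\qquad\chi^2\le\frac{Ex}{\sqrt{4e\beta}}\le5.3\,\mu x.
\]
If $r_2\le r\le12/5$, then $\chi^2\le E(r-2)^2\le3.2\,\mu$. This proves the first assertion.

For the second one, write $n/r-2U_1=\int_1^r(3/r-2/\rho)\chi(\rho)^2\dif\rho$. The kernel is positive only for $\rho>2r/3$. With $\ell=1-2\log\frac32=0.18906\ldots$, the integral is at most $2.65\,\mu x\tau$ for $r\le1.5$, at most $5.3\,\mu(r/6-\ell)$ for $1.5\le r\le1.86$, and at most $3.42\,\mu\ell$ for $r\ge1.86$. Each bound is at most $1.4\,\mu\tau$ on its interval.
\end{proof}

\subsection{Construction of the potential}

\begin{proposition}[The criterion for two or more zeros]\label{propTwo}
If $k\ge2$, then \eqref{criterion} can be satisfied.
\end{proposition}

\begin{proof}\setcounter{claim}{0}
On $(1,\infty)$ we take the functions $\phi$, $X$ and $W$ of lemma~\ref{lemPair}, with
\begin{equation}\label{match}
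1-\gamma=\frac{\xi/3-1}{\psi'(1)+1-\mu/6},\qquad6c=2\xi+(1-\gamma)\mu-12\gamma.
\end{equation}
The denominator is positive by lemma~\ref{lemPsi}. On $(0,1)$ we take $W=0$ and $\phi=(1-\gamma)\chi'(1)\psi$. The relations \eqref{match} say that $X(1)=0$ and $c+3\gamma-2=(1-\gamma)\psi'(1)$. Hence $W$ is continuous and $\phi$ is of class $C^1$. Moreover $G(W)<\infty$, $\phi$ lies in the domain of $L$, and $L\phi=\chi W$. It remains to prove that
\[
\mathcal F:=2\int_0^\infty\chi W\phi-G(W)>0.
\]
We set
\[
m=M-4\gamma,\qquad K=2c+\frac{4\gamma}{3r}+\frac5{3r^2},\qquad\Lambda=\frac{5\gamma}{r^2}+\frac1{r^3},\qquad\eta=\frac{2\mu}{15},\qquad a=\frac\gamma\mu.
\]

\begin{claim}\label{claimIdentity}
One has
\[
\mathcal F=\eta E-3(1-4a)^2\mu^2+\int_1^\infty(KX-\Lambda m-\eta M)u^2.
\]
\end{claim}

\begin{proofclaim}
All integrals are over $(1,\infty)$. By \eqref{residual} and $X(1)=0$,
\[
\mathcal F=\int\Bigl(2c+\frac{8\gamma}r\Bigr)Xu^2-4\int\frac{XX'}{r^3}-4\int\frac{X^2}{r^4}.
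\]
Integrating by parts and using \eqref{Xprime}, we have
\begin{gather*}
\frac32\int\frac{X^2}{r^4}=\int\frac{XX'}{r^3}=\int\Bigl(\frac\gamma r-\frac1{r^2}\Bigr)Xu^2+3\int\frac{Xm}{r^5},\\
4\int\frac{Xm}{r^5}=\int\frac{Xu^2}{r^2}+\int\Bigl(\frac\gamma{r^2}-\frac1{r^3}\Bigr)mu^2+3\int\frac{m^2}{r^6},\qquad
5\int\frac{m^2}{r^6}=m(1)^2+2\int\frac{mu^2}{r^3}.
\end{gather*}
Thus $\mathcal F=\int(KX-\Lambda m)u^2-3m(1)^2$. We conclude with $E=\int Mu^2$.
\end{proofclaim}

\begin{claim}\label{claimGamma}
One has $\frac2{25}\le a\le\frac2{15}$ and, for $r\ge1$,
\[
K\ge K_0:=2.7+\frac{0.7}r+\frac5{3r^2}.
\]
\end{claim}

\begin{proofclaim}
By \eqref{match} and lemma~\ref{lemPsi},
\[
\gamma=\frac{\delta/3+q}{\pi^2/3-1+q},\qquad\text{where}\quad-0.077\,\mu\le q\le0.215\,\delta-0.2066\,\mu.
\]
This quotient increases with $q$. Since $\delta\le0.92\,\mu$, we have $q\le-0.0088\,\mu$ and $q\le-0.0095\,\delta$. With $0.786\,\mu\le\delta\le3.62$ and $\mu\le4.25$, this gives
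\[
\frac{0.185}{2.29}\le a\le\frac{0.298}{2.25},\qquad\gamma\le0.52.
\]
The bounds on $a$ follow. As $\xi\ge6.25$ and $\mu\ge\frac{15}2\gamma$, we have $2c\ge\frac{25}6-\frac32\gamma-\frac52\gamma^2$. Hence $2c\ge2.7$ and $2c+\frac43\gamma\ge3.4$.
\end{proofclaim}

The pair $(\mu,a)$ thus lies in the rectangle $\mathcal R=[0,4.25]\times[\frac2{25},\frac2{15}]$. Integrating \eqref{Xprime} gives
\begin{equation}\label{Xformula}
X=3(1-4a)\mu\tau+\gamma n-\frac nr+2U_1.
\end{equation}
Since $a(1-4a)\le\frac1{16}$, we also have
\begin{equation}\label{cost}
\Lambda m+\eta M\le\mu\Gamma+(\Lambda+\eta)n,\qquad\text{where}\quad\Gamma=\frac{5\mu}{16r^2}+\frac{1-4a}{r^3}+\eta.
\end{equation}
The next claim takes care of all the distant oscillations of $u$.

\begin{claim}\label{claimFar}
For $r\ge12/5$, one has $KX\ge\Lambda m+\eta M$.
\end{claim}

\begin{proofclaim}
The right-hand side is positive, so it suffices to prove the inequality with $K_0$ in place of $K$. Let $y=n/(\mu r)\ge0$. By \eqref{drop} and \eqref{Ebounds},
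\[
2U_1\ge\mu hy^2,\qquad\text{where}\quad h=\frac12-\frac{\mu(\tau+0.48)}{16.25}>0.
\]
By \eqref{Xformula} and \eqref{cost}, $K_0X-\Lambda m-\eta M\ge\mu K_0(z-\theta y+hy^2)$, with
\[
z=3(1-4a)\tau-\frac\Gamma{K_0},\qquad\theta=1-a\mu r+\frac{r(\Lambda+\eta)}{K_0}.
\]
For fixed $r$ and $y$, the expression $z-\theta y+hy^2$ is affine in $\mu$ and in $a$ separately. It is therefore enough to check that $4zh\ge\theta_+^2$ at the corners of $\mathcal R$.

If $\mu=0$, then $z\ge0.8$, $\theta\le1.06$ and $h=\frac12$. Let $\mu=4.25$. The function $z/\tau$ increases with $r$, because $\Gamma$ decreases and $\tau K_0$ increases. The function $\theta$ decreases on $[12/5,\infty)$, because $r\Lambda/K_0$ decreases, $(r/K_0)'\le0.6$ and $a\mu\ge0.6\,\eta$. At $r=12/5$,
\[
z/\tau>1.59,\quad\theta<0.87\quad\text{if }a=\tfrac2{25};\qquad\qquad z/\tau>0.96,\quad\theta<0.47\quad\text{if }a=\tfrac2{15}.
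\]
For $12/5\le r\le10$ we have $\tau h\ge\frac18$, by concavity in $\tau$, and hence $4zh\ge z/(2\tau)\ge\theta_+^2$. For $r\ge10$ we have $\theta<0<z$.
\end{proofclaim}

\noindent\textbf{Conclusion.}
On $[1,12/5]$, lemma~\ref{lemEnvelope} and \eqref{Xformula} give
\[
X\ge(1.6-12a)\mu\tau+\gamma n\ge0,\qquad u^2\le\frac{\mu S}{r^2},\qquad n\le\mu S_1,\quad\text{where }S_1(r)=\int_1^rS.
\]
By the three claims, \eqref{cost} and \eqref{Ebounds},
\[
\mathcal F\ge\mu^2\bigl(2.1-\Theta(\mu,a)\bigr),
\]
where
\[
\Theta(\mu,a)=3(1-4a)^2+\int_1^{12/5}\Bigl(\bigl[\Gamma-(1.6-12a)\tau K_0\bigr]_++\bigl[\Lambda+\eta-a\mu K_0\bigr]_+S_1\Bigr)\frac S{r^2}.
\]
The expressions in square brackets are affine in $\mu$ and in $a$ separately. Hence $\Theta$ is convex in each variable, and its maximum on $\mathcal R$ is attained at a corner. The integrands are explicit piecewise rational functions, and one finds
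\begin{equation}\label{corners}
\Theta(0,\tfrac2{25})<1.7,\qquad\Theta(0,\tfrac2{15})<1.1,\qquad\Theta(4.25,\tfrac2{25})<2,\qquad\Theta(4.25,\tfrac2{15})<2.05.
\end{equation}
For instance, at the last corner the integrals of $S/r^2$, $S/r^4$ and $S/r^5$ over $[1,12/5]$ are less than $1.166$, $0.436$ and $0.283$, and the term containing $S_1$ contributes less than $0.02$. Thus
\[
\Theta(4.25,\tfrac2{15})<\tfrac{49}{75}+\tfrac{17}{30}\cdot1.166+\tfrac{85}{64}\cdot0.436+\tfrac7{15}\cdot0.283+0.02<2.05.
\]
We conclude that $\mathcal F\ge0.05\,\mu^2>0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmLinear}]
Combine proposition~\ref{propCriterion} with propositions \ref{propOne} and \ref{propTwo}.
\end{proof}

\section{From linear to orbital instability}\label{secOrbital}

We return to the frequency $1$. We construct a solution leaving the standing wave as a series in $e^{\lambda t}$, in the manner of E.~Grenier \cite{Grenier} and of T.~Duyckaerts and F.~Merle \cite{DM}. In our case the series converges.

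\begin{proof}[Proof of theorem~\ref{thmOrbital}]
We may assume that $u$ is real. If $u$ does not change sign, it is a groundstate \cite{Lieb,MZ} and is orbitally stable \cite{CL}. Assume that $u$ changes sign, so that it is not a groundstate.

We regard $H^1=H^1(\R^3;\C)$ as a real space. By Hardy's inequality, $I_2\ast(fg)$ and its gradient are bounded by $C\norm f_{H^1}\norm g_{H^1}$. For $\Psi=e^{it}(u+h)$, equation \eqref{H} therefore reads
\begin{equation}\label{perturbed}
\partial_th=\mathcal Lh+\mathcal N_2(h,h)+\mathcal N_3(h,h,h),
\end{equation}
where $\mathcal N_2$ and $\mathcal N_3$ are bounded multilinear maps on $H^1$. Moreover $\mathcal L=i(\Delta-1)+\mathcal B$, where $\mathcal B$ is bounded on $H^1$ and compact from $H^3$ to $H^1$. For $\sigma>0$, the operator $\sigma-\mathcal L:H^3\to H^1$ is thus invertible unless $\sigma$ is an eigenvalue. For $\sigma>\norm{\mathcal B}$, its inverse has norm at most $1/(\sigma-\norm{\mathcal B})$ on $H^1$.

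By theorem~\ref{thmLinear}, we can hence choose an eigenvalue $\lambda>0$ such that no $j\lambda$ with $j\ge2$ an integer is an eigenvalue. The operators $(j\lambda-\mathcal L)^{-1}$, $j\ge2$, are then uniformly bounded on $H^1$. Let $g_1$ be an eigenfunction for $\lambda$, and define for $j\ge2$
\[
g_j=(j\lambda-\mathcal L)^{-1}\Bigl(\sum_{j_1+j_2=j}\mathcal N_2(g_{j_1},g_{j_2})+\sum_{j_1+j_2+j_3=j}\mathcal N_3(g_{j_1},g_{j_2},g_{j_3})\Bigr).
\]
The sums $s_J=\sum_{j\le J}\norm{g_j}_{H^1}$ satisfy $s_{J+1}\le s_1+C(s_J^2+s_J^3)$, and so remain bounded if $g_1$ is small enough. Then $h(t)=\sum_{j\ge1}e^{j\lambda t}g_j$ is a nonconstant solution of \eqref{perturbed} for $t<0$, and $\norm{h(t)}_{H^1}\le Ce^{\lambda t}$.

Let $\Psi$ be the corresponding global solution of \eqref{H}. If $\Psi$ met $\mathcal O_u$, then by uniqueness $e^{-it}\Psi(t)$ would be constant, which it is not. Since $\mathcal O_u$ is closed in $H^1$, the distance from $\Psi(0)$ to $\mathcal O_u$ is positive. The initial data $e^{iT}\Psi(-T)$ converge to $u$ as $T\to\infty$, and the solutions starting from them are at this same distance from $\mathcal O_u$ at time $T$. Thus $u$ is not orbitally stable.
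\end{proof}

\begin{thebibliography}{99}

\bibitem{Antonov} V.\,A. Antonov, \emph{On the instability of stationary spherical models with purely radial motion}, Dynamics of galaxies and star clusters, Alma-Ata, 1973, 139--143 (Russian).

\bibitem{BGM} B. Baumgartner, H. Grosse and A. Martin, \emph{The Laplacian of the potential and the order of energy levels}, Phys. Lett. B \textbf{146} (1984), 363--366.

\bibitem{CL} T. Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. \textbf{85} (1982), 549--561.

\bibitem{CSV} Ph. Choquard, J. Stubbe and M. Vuffray, \emph{Stationary solutions of the Schr\"odinger--Newton model---an ODE approach}, Differential Integral Equations \textbf{21} (2008), 665--679.

\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. \textbf{18} (2009), 1787--1840.

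\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, \emph{Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation}, arXiv:2611.02980.

\bibitem{GV} J. Ginibre and G. Velo, \emph{On a class of nonlinear Schr\"odinger equations with nonlocal interaction}, Math. Z. \textbf{170} (1980), 109--136.

\bibitem{Grenier} E. Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math. \textbf{53} (2000), 1067--1091.

\bibitem{Grillakis} M. Grillakis, \emph{Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{41} (1988), 747--774.

\bibitem{GU} F.\,S. Guzm\'an and L.\,A. Ure\~na-L\'opez, \emph{Evolution of the Schr\"odinger--Newton system for a self-gravitating scalar field}, Phys. Rev. D \textbf{69} (2004), 124033.

\bibitem{HMT} R. Harrison, I. Moroz and K.\,P. Tod, \emph{A numerical study of the Schr\"odinger--Newton equations}, Nonlinearity \textbf{16} (2003), 101--122.

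\bibitem{Jones} C.\,K.\,R.\,T. Jones, \emph{An instability mechanism for radially symmetric standing waves of a nonlinear Schr\"odinger equation}, J. Differential Equations \textbf{71} (1988), 34--62.

\bibitem{Lieb} E.\,H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. \textbf{57} (1977), 93--105.

\bibitem{Lin} Z. Lin, \emph{Instability of periodic BGK waves}, Math. Res. Lett. \textbf{8} (2001), 521--534.

\bibitem{Lions} P.-L. Lions, \emph{The Choquard equation and related questions}, Nonlinear Anal. \textbf{4} (1980), 1063--1072.

\bibitem{MZ} L. Ma and L. Zhao, \emph{Classification of positive solitary solutions of the nonlinear Choquard equation}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 455--467.

\bibitem{Ma} S. Ma, \emph{Uniqueness and classification of positive solutions to Choquard equations}, arXiv:2612.45646.

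\bibitem{MPT} I.\,M. Moroz, R. Penrose and P. Tod, \emph{Spherically-symmetric solutions of the Schr\"odinger--Newton equations}, Classical Quantum Gravity \textbf{15} (1998), 2733--2742.

\bibitem{MVS} V. Moroz and J. Van Schaftingen, \emph{Existence of groundstates for a class of nonlinear Choquard equations}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6557--6579.

\bibitem{Guide} V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. \textbf{19} (2017), 773--813.

\bibitem{PP} P.\,L. Palmer and J. Papaloizou, \emph{Instability in spherical stellar systems}, Mon. Not. R. Astron. Soc. \textbf{224} (1987), 1043--1053.

\bibitem{TM} P. Tod and I.\,M. Moroz, \emph{An analytical approach to the Schr\"odinger--Newton equations}, Nonlinearity \textbf{12} (1999), 201--216.

\bibitem{XZZ} J. Xia, C. Zhang and X. Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}, arXiv:2611.05138.

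\end{thebibliography}

\end{document}
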